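\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}

\title{\bf Arbitrary flavor symmetry, generalized CP\\
and four zero neutrino Yukawa textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The type-I seesaw with three heavy neutrinos admits seventy two four zero
Yukawa textures in the basis of diagonal charged lepton and heavy neutrino
masses. Adhikary, Ghosal and Roy found that four of them are compatible with
$\mu\tau$ symmetry, but these have $\theta_{13}=0$. We leave the symmetry
unspecified and determine {\it every} unitary or generalized CP invariance
that any of the textures can possess. For three distinct heavy masses there
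is none except ordinary CP. For a degenerate pair, just one family combines a
unitary symmetry with a mixing matrix free of zeros, and three families have a
generalized CP symmetry. Each family obeys two exact sum rules. For a normal
ordering with $\sum m_i\le0.12$ eV, and over ranges containing the present
$3\sigma$ intervals, {\it exactly four} textures admit a unitary symmetry and
{\it exactly ten} a generalized CP symmetry. The four are not those selected
by $\mu\tau$ symmetry. They lead to two light neutrino mass matrices, in which
$m_1$ and $\cos\delta$ are explicit functions of measured quantities. At the
current central values one of them gives $\cos\delta\simeq-0.87$ and
$\sum m_i\simeq67$ meV. Leptogenesis and renormalization group running are
also discussed for these four textures.
\end{abstract}

\section{Introduction}

Zeros in the neutrino Yukawa matrix and symmetries of the neutrino sector are
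two standard ways to make the seesaw predictive. We work with three heavy
neutrinos $N_i$, in the basis where they and the charged leptons are mass
diagonal. If no light neutrino is massless and no flavor decouples, the Dirac
mass matrix $m_D$ has at most four zeros, and there are seventy two such
textures \cite{BERR}. Fifty four of them (category A) give the light mass
matrix $m_\nu$ a vanishing off-diagonal element. The other eighteen (category
B) give it a vanishing off-diagonal cofactor. Their phenomenology was studied
in \cite{CRR,LMW}.

Adhikary, Ghosal and Roy \cite{AGR} imposed $\mu\tau$ symmetry, with
$M_2=M_3$, and showed that four textures and two forms of $m_\nu$ remain. All
have $\theta_{13}=0$ and are now excluded. Later work obtained a nonzero
$\theta_{13}$ by explicitly breaking either $\mu\tau$ symmetry \cite{AGR2} or
a scaling ansatz \cite{ACG}. Another route is $\mu\tau$ reflection \cite{refl}
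or its generalization \cite{CDGV}. The reflection has been combined with a
zero in $m_\nu$ \cite{NS}, in $m_\nu^{-1}$ \cite{NSS} and in $m_D$
\cite{Zhao}, and other prescribed CP symmetries with zeros in $m_\nu$
\cite{KG}. Arbitrary residual symmetries of the seesaw were analyzed without
texture zeros in \cite{CDK}. An arbitrary residual CP symmetry was combined
with zeros in \cite{BFJ}, for two heavy neutrinos.

In this paper we ask which symmetries a four zero texture can have at all. As
in \cite{AGR}, a symmetry is an invariance of the neutrino part of the
Lagrangian, broken by the charged lepton masses. Its action on the light and
heavy fields is left completely free. The answer is as follows.
\begin{enumerate}
\item If $M_{1,2,3}$ are distinct, no texture has a nontrivial unitary
symmetry, and the only possible CP symmetry is the ordinary, flavor diagonal
one.
\item If exactly two heavy masses coincide, there are three families with a
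unitary symmetry and three with a generalized CP symmetry, each with five real
parameters in $m_\nu$. Two of the unitary families contain the textures of
\cite{AGR} and force a zero in the mixing matrix. The third does not.
\item That third family and the three CP families are each characterized by
two sum rules. Let $M_1\ne M_2=M_3$ and impose the data ranges (\ref{box})
below. Exactly four textures then admit a unitary symmetry for each mass
ordering. For a normal ordering exactly ten admit a CP symmetry other than
the ordinary one.
\end{enumerate}
The exclusions follow from inequalities valid over the whole of (\ref{box})
and for every value of the Dirac phase $\delta$. To our knowledge the
classification and the surviving unitary family are new.

The paper is arranged as follows. Section 2 classifies the symmetries.
Sections 3 and 4 solve the unitary and the CP symmetric families and compare
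them with data. Leptogenesis and radiative deviations are treated in Section
5, and Section 6 is a summary. The Appendix contains the bounds on measurable
quantities and the two longer exclusion arguments.

\section{Allowed four zero textures and their symmetries}

Put $M=\diag(M_1,M_2,M_3)>0$, $Y=m_DM^{-1/2}$ and $H=Y^\dagger Y$. The matrix
$Y$ has the same zeros as $m_D$, and at tree level
\be
m_\nu=-YY^T=U\,\diag(m_1,m_2,m_3)\,U^T .
\ee
The $m_i$ are taken to be distinct and nonzero. We write
$P_{\alpha i}=|U_{\alpha i}|^2$ and use the standard parametrization of $U$.

A unitary symmetry is a pair of unitary matrices $(G,K)$ with $m_DK=Gm_D$ and
$K^TMK=M$. A CP symmetry is a pair $(X,K)$ with $m_DK=Xm_D^*$ and $K^TMK=M$.
We first reduce these conditions in the familiar way \cite{CDK,BFJ}. From
$K^TMK=M$ one has $K^\dagger M^2K=M^2$. Hence $K$ commutes with $M$, and then
$K^TK=1$, so that $K$ is real. Since $Y$ is invertible, a unitary $G$ or $X$
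exists if and only if
\be\label{KHK}
K^THK=H\quad(\text{unitary}),\qquad K^THK=H^*\quad(\text{CP}).
\ee
Further, $Gm_\nu G^T=m_\nu$ or $Xm_\nu^*X^T=m_\nu$. The argument just used
for $K$, applied to the distinct $m_i$, shows that $U^\dagger GU$ or
$U^\dagger XU^*$ is a diagonal matrix of signs. Thus $G^2=1$ or $XX^*=1$, and
in either case $K^2=1$. Up to an overall sign, therefore,
\be\label{Kn}
K=1\qquad\text{or}\qquad K=1-2nn^T ,
\ee
where $n$ is a real unit eigenvector of $M$. Two components of $n$ can both
be nonzero only if the corresponding heavy masses are equal.

Let $(\alpha,\beta,\gamma)$ be a permutation of $(e,\mu,\tau)$. With the rows
in this order, and the $N_i$ suitably labelled, every texture has one of three
shapes:
\be\label{shapes}
Y_A=\begin{pmatrix}x&y&z\\0&b&0\\0&0&c\end{pmatrix},\quad
Y_B=\begin{pmatrix}x&0&0\\y&b&0\\z&0&c\end{pmatrix},\quad
Y_C=\begin{pmatrix}y&a&0\\0&b&0\\z&0&c\end{pmatrix}.
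\ee
Indeed, permutations of rows and columns generate $18$, $18$ and $36$ allowed
patterns from them, which exhausts the seventy two. Shapes A and C have
$(m_\nu)_{\beta\gamma}=0$ and together form category A. Shape B is category
B. We rephase the rows so that $x,a,b,c>0$, while $y,z\neq0$ are complex.

The matrix $Y_A^{-T}$ has shape B, with $(x,y,z,b,c)$ replaced by
$(1/x,-y/xb,-z/xc,1/b,1/c)$. The replacement $Y\to Y^{-T}$ sends $H$ to
$(H^*)^{-1}$ and preserves (\ref{KHK}). It therefore suffices to treat B and
C. For both of these
\be\label{arrow}
H=\begin{pmatrix}h_1&\xi^*&\eta^*\\ \xi&h_2&0\\ \eta&0&h_3\end{pmatrix},
\qquad \xi\eta\ne0 .
\ee
Here $(\xi,\eta,h_2,h_3)$ equals $(by,cz,b^2,c^2)$ for B and
$(ay,cz,a^2+b^2,c^2)$ for C.

\medskip\noindent{\bf Unitary symmetry}\medskip

\noindent For $K=1-2nn^T$ the condition is $Hn=hn$ with $h$ real. Its last
two rows read
\be
\xi n_1=(h-h_2)n_2,\qquad \eta n_1=(h-h_3)n_3 .
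\ee
If $n_1\ne0$, then $n_2n_3\ne0$ and $\xi,\eta$ are real. This requires
$M_1=M_2=M_3$ and a real $Y$, so that there is no leptonic CP violation. If
$n_1=0$, the first row gives $\xi^*n_2+\eta^*n_3=0$. Then $n_2n_3\neq0$, and
\be\label{ucond}
M_2=M_3,\qquad h_2=h_3,\qquad \xi/\eta\ \text{real}.
\ee
These conditions are clearly sufficient as well. With $u=Yn/\sqrt h$ one finds
\be\label{Gu}
G=1-2uu^\dagger,\qquad m_\nu u^*=-YH^*n/\sqrt h=-hu .
\ee
Thus $h$ is a light mass $m_k$, and $iu$ is the $k$th column of $U$.

\medskip\noindent{\bf CP symmetry}\medskip

\noindent Let $K=\diag(k_1,k_2,k_3)$ first. The condition is then
$\xi^*=k_1k_2\xi$, $\eta^*=k_1k_3\eta$, so that $y$ and $z$ are each real or
imaginary. Substitution in $YK=XY^*$ gives $X=K$ for A and B, and
$X=\diag(k_2,k_2,k_3)$ for C. A flavor diagonal $X$ is also respected by the
charged lepton masses. This is ordinary CP conservation.

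Now let $n$ have at least two nonzero components. The real part of
$KHK=H^*$ says that $n$ is an eigenvector of $\re H$. The imaginary part says
that the antisymmetric form $\im H$ vanishes on the plane orthogonal to $n$.
Hence
\be
(\re H)\,n=hn,\qquad n\cdot\kappa=0,\qquad \kappa=(0,\im\eta,-\im\xi)^T .
\ee
If $n_3=0$, these give $n_1\re\eta=n_2\im\eta=0$, which contradicts
$\eta\neq0$. The case $n_2=0$ fails in the same way. If $n_1=0$, they give
$h_2=h_3$ and
\be
n_2\re\xi+n_3\re\eta=0,\qquad n_2\im\eta-n_3\im\xi=0 .
\ee
The determinant of this system is $-\frac12\im(\xi^2+\eta^2)$, so we need
\be\label{cpcond}
M_2=M_3,\qquad h_2=h_3,\qquad \im(\xi^2+\eta^2)=0 .
\ee
Conversely, (\ref{cpcond}) always yields a CP symmetry. There remains
$n_1n_2n_3\ne0$, which needs $M_1=M_2=M_3$. For such a spectrum any eigenvector
of $\re H$ orthogonal to $\kappa$ will do. One exists if and only if
$\kappa$, $(\re H)\kappa$ and $(\re H)^2\kappa$ are linearly dependent.

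This completes the classification. In particular, {\it with three distinct
heavy masses a four zero texture has no symmetry other than ordinary CP}. From
now on we take $M_1\neq M_2=M_3$, with no order implied. The degenerate pair
must occupy the last two columns of (\ref{shapes}), which leaves $6+6+12=24$
textures. Table 1 lists the conditions on them.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
shape & unitary symmetry & generalized CP symmetry\\
\hline
A, B & $b=c$,\quad $y/z$ real & $b=c$,\quad $\im(y^2+z^2)=0$\\
C & $a^2+b^2=c^2$,\quad $y/z$ real & $a^2+b^2=c^2$,\quad $\im(a^2y^2+c^2z^2)=0$\\
\hline
\end{tabular}
\caption{All symmetric four zero textures with $M_1\ne M_2=M_3$, apart from
those having only ordinary CP.}
\end{table}

\section{Textures with a unitary symmetry}

In shapes A and B the vector $Yn$ has no $\alpha$ component, so
$U_{\alpha k}=0$ by (\ref{Gu}). The four textures of \cite{AGR} are the case
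$\alpha=e$, $y=z$. Their failure thus cannot be cured by changing the
symmetry. In shape C, on the other hand,
\be
m_k=c^2,\qquad u=(an_2/c,\ bn_2/c,\ n_3)^T ,
\ee
and no component of $u$ vanishes.

\medskip\noindent{\bf Sum rules}\medskip

\noindent Let $e_\beta$, $e_\gamma$ be the unit vectors of the corresponding
flavors. Row $\beta$ of $Y_C$ has a single entry, so that
\be\label{col}
m_\nu e_\beta=-b\,(a,b,0)^T=-\frac{m_ku_\beta}{1-u_\gamma^2}\,(u-u_\gamma e_\gamma).
\ee
Project this on the $i$th column of $U$, with $i\ne k$, and use
$U_{\beta k}U_{\gamma k}=-u_\beta u_\gamma$. The result is the rephasing
covariant relation
\be\label{master}
m_iU_{\beta i}=-m_k\,\frac{U_{\beta k}U_{\gamma k}}{1-P_{\gamma k}}\,U^*_{\gamma i}
\qquad(i\ne k).
\ee
Its phases fix both Majorana phases. Its moduli give the two sum rules
\be\label{rules}
\frac{m_i^2P_{\beta i}}{P_{\gamma i}}=\frac{m_j^2P_{\beta j}}{P_{\gamma j}}
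=\frac{m_k^2P_{\beta k}P_{\gamma k}}{(1-P_{\gamma k})^2},
\qquad\{i,j,k\}=\{1,2,3\}.
\ee
The $\beta$ component and the norm of (\ref{col}) give
\be\label{omega}
|(m_\nu)_{\beta\beta}|=\omega m_k,\qquad
\sum_im_i^2P_{\beta i}=\omega m_k^2,\qquad
\omega=\frac{P_{\beta k}}{P_{\alpha k}+P_{\beta k}} .
\ee

{\it The sum rules are also sufficient.} Suppose that $U$ has no zero and that
(\ref{rules}) holds. Choose the Majorana phases to satisfy (\ref{master}), and
rephase the flavors so that the $k$th column of $U$ is $iu$ with $u$ positive.
Then $m_\nu e_\beta$ equals the last expression in (\ref{col}), since the two
have the same projections on all columns of $U$. Define real unit vectors
\be
t=\frac{(u_\alpha,u_\beta,0)^T}{\sqrt{1-u_\gamma^2}},\qquad
w=\frac{(u_\gamma,0,-u_\alpha)^T}{\sqrt{1-u_\beta^2}} .
\ee
The symmetric matrix $m_\nu+m_k(tt^T+e_\gamma e_\gamma^T)$ annihilates both
$e_\beta$ and $u$. It therefore equals $-\zeta^2ww^T$ for some complex
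$\zeta$, which is nonzero because $\det m_\nu\ne0$. Hence $m_\nu=-YY^T$, where
$Y$ has the columns
\be\label{recon}
Y=(\zeta w,\ \sqrt{m_k}\,t,\ \sqrt{m_k}\,e_\gamma).
\ee
This has shape C and obeys the unitary conditions of Table 1.

\medskip\noindent{\bf Comparison with data}\medskip

\noindent We allow any $\delta$ and take
\be\label{box}
\begin{gathered}
0.28\le s_{12}^2\le0.325,\qquad 0.020\le s_{13}^2\le0.025,\qquad
0.41\le s_{23}^2\le0.59,\\
72\le\frac{\Delta m^2_{21}}{\text{meV}^2}\le77,\qquad
2450\le\frac{|\Delta m^2_{\rm atm}|}{\text{meV}^2}\le2600,\qquad
\Sigma\equiv\sum_im_i\le120\ \text{meV}.
\end{gathered}
\ee
Here $\Delta m^2_{\rm atm}$ is $\Delta m^2_{31}$ for a normal and
$\Delta m^2_{32}$ for an inverted ordering. The oscillation ranges contain the
$3\sigma$ intervals of NuFIT 7.0 \cite{nufit} (variant ATM-IC23) for both
orderings. The limit on $\Sigma$ is that of \cite{planck}. The region is
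invariant under $\mu\leftrightarrow\tau$, i.e.\ under
$s_{23}\leftrightarrow c_{23}$, $\cos\delta\to-\cos\delta$. As shown in the
Appendix, it implies, for $\ell=\mu,\tau$,
\be\label{P}
\begin{aligned}
&P_{e1}\in[0.65,0.71],&&P_{e2}\in[0.27,0.32],&&P_{e3}\in[0.020,0.025],\\
&P_{\ell1}\in[0.055,0.30],&&P_{\ell2}\in[0.20,0.53],&&P_{\ell3}\in[0.39,0.58],
\end{aligned}
\ee
and $m_2/m_3<0.56$ for a normal ordering. Since $\omega<1$, (\ref{omega})
shows that $m_k$ is never the lightest mass.

Consider a normal ordering. For $k=2$, (\ref{omega}) becomes
\be
P_{\beta1}\Delta m^2_{21}-P_{\beta3}\Delta m^2_{32}=(1-\omega)m_2^2 .
\ee
As $\Delta m^2_{32}>30\Delta m^2_{21}$, the left side is at most
$0.11\Delta m^2_{21}$. The right side exceeds $0.27\Delta m^2_{21}$. Hence
$k=3$. If $\gamma=e$, (\ref{rules}) gives
$m_1^2/m_2^2=P_{e1}P_{\beta2}/(P_{e2}P_{\beta1})>1$, which is impossible. If
$\alpha=e$, then $(m_\nu)_{\mu\tau}=0$, and the triangle and Cauchy--Schwarz
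inequalities give
\be\label{mutau}
\frac{m_2}{m_3}\ge
\left[\frac{P_{\mu3}P_{\tau3}}{(1-P_{\mu3})(1-P_{\tau3})}\right]^{1/2}>0.63 ,
\ee
which is too large. Only $\beta=e$ is left. With the rows in the order
$e,\mu,\tau$, the surviving textures are
\be\label{four}
Y^{(\tau)}=\begin{pmatrix}0&b&0\\y&a&0\\z&0&c\end{pmatrix},\qquad
Y^{(\mu)}=\begin{pmatrix}0&b&0\\z&0&c\\y&a&0\end{pmatrix},
\ee
and the two obtained by exchanging the last two columns. In all four,
$c^2=a^2+b^2$ and $y/z$ is real. The superscript denotes $\gamma$. They give
just two mass matrices, namely
\be
m_\nu^{(\tau)}=-\begin{pmatrix}b^2&ab&0\\ab&a^2+y^2&yz\\0&yz&a^2+b^2+z^2\end{pmatrix}
\ee
and its $\mu\leftrightarrow\tau$ image $m_\nu^{(\mu)}$.

The sum rules can now be solved explicitly. They are equivalent to
\begin{align}
m_1^2&=\frac{s_{13}^2P_{\gamma3}\,\Delta m^2_{31}
-(1-P_{\gamma3})\,s_{12}^2c_{13}^2\,\Delta m^2_{21}}{1-P_{\gamma3}-s_{13}^2},
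\label{m1}\\
P_{\gamma1}&=(1-P_{\gamma3})\,\frac{m_1^2c_{12}^2}{m_1^2c_{12}^2+m_2^2s_{12}^2},
\label{Pg}
\end{align}
where $P_{\mu3}=s_{23}^2c_{13}^2$ and $P_{\tau3}=c_{23}^2c_{13}^2$. The second
equation fixes $\cos\delta$ through
\be\label{cosd}
\begin{aligned}
P_{\mu1}&=s_{12}^2c_{23}^2+c_{12}^2s_{23}^2s_{13}^2+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta,\\
P_{\tau1}&=s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta .
\end{aligned}
\ee
The masses measured in neutrinoless double beta decay and in beta decay are
$m_{ee}=|(m_\nu)_{ee}|$ and $m_{\nu_e}=(\sum_im_i^2P_{ei})^{1/2}$. By
(\ref{omega}),
\be\label{mee}
m_{ee}=\frac{m_3s_{13}^2}{1-P_{\gamma3}},\qquad m_3\,m_{ee}=m_{\nu_e}^2 .
\ee
Inserting the endpoints of (\ref{box}) and (\ref{P}) gives
$6.9<m_1^2/\text{meV}^2<74.8$. Throughout the allowed region, therefore,
\be
61\ \text{meV}<\Sigma<73\ \text{meV},\qquad
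1.6\ \text{meV}<m_{ee}<3.1\ \text{meV}.
\ee

The first three rows of Table 2 show that both matrices have solutions. At
the best fit value $s_{23}^2=0.48$, the matrix $m_\nu^{(\tau)}$ gives
$\delta\simeq209^\circ$ or $151^\circ$. The fitted value is
$\delta=(207^{+24}_{-38})^\circ$ \cite{nufit}. The second row shows that this
prediction depends strongly on $\theta_{23}$. Note also that $k=3$ rules out
a symmetry of the Lagrangian which fixes the first or second column of $U$, as
in the two trimaximal descendants of tribimaximal mixing.

Consider next an inverted ordering, where $k=1$ or $2$. Let $j$ be the other
of these two indices. For $\beta=e$, (\ref{rules}) and (\ref{P}) give
$m_3^2/m_j^2=P_{\gamma3}P_{ej}/(P_{e3}P_{\gamma j})>1$. For $\alpha=e$, $k=1$
they give
\be
\frac{m_2^2}{m_1^2}=\frac{P_{\beta1}P_{\gamma1}P_{\gamma2}}{(1-P_{\gamma1})^2P_{\beta2}}<0.49 .
\ee
Both are impossible. For $\alpha=e$, $k=2$ they give
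$m_3^2/m_1^2=P_{\gamma3}P_{\beta1}/(P_{\beta3}P_{\gamma1})>0.12$. Since
$m_1^2-m_3^2\ge2373\ \text{meV}^2$, we then have $m_1>51.9$ meV and
$m_3>17.9$ meV, so that $\Sigma>120$ meV. Only $\gamma=e$ is left, which again
means four textures. Table 2 shows that both $k=1$ and $k=2$ occur.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
symmetry & ordering & shape & $(\alpha,\beta,\gamma)$ & $s_{23}^2$ &
$m_{\rm lightest}$ & $\Sigma$ & $\cos\delta$\\
\hline
unitary, $k=3$ & normal & C & $(\mu,e,\tau)$ & 0.48 & 6.15 & 67 & $-0.87$\\
unitary, $k=3$ & normal & C & $(\mu,e,\tau)$ & 0.55 & 4.80 & 65 & $-0.32$\\
unitary, $k=3$ & normal & C & $(\tau,e,\mu)$ & 0.48 & 5.37 & 66 & $+0.60$\\
unitary, $k=2$ & inverted & C & $(\tau,\mu,e)$ & 0.55 & 4.56 & 105 & $-0.12$\\
unitary, $k=1$ & inverted & C & $(\tau,\mu,e)$ & 0.55 & 10.6 & 113 & $+0.19$\\
\hline
CP, $(+,+,-)$ & normal & A & $(\mu,e,\tau)$ & 0.48 & 18.5 & 92 & $-0.20$\\
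CP, $(+,-,-)$ & normal & B & $(e,\mu,\tau)$ & 0.48 & 3.35 & 63 & $+0.07$\\
CP, $(+,-,-)$ & normal & C & $(\mu,e,\tau)$ & 0.55 & 5.36 & 66 & $-0.97$\\
\hline
\end{tabular}
\caption{Sample solutions of the sum rules, with masses in meV. The inputs are
$s_{12}^2=0.304$, $s_{13}^2=0.0224$, $\Delta m^2_{21}=74.5\ \text{meV}^2$ and
$\Delta m^2_{\rm atm}=2514$ or $-2526\ \text{meV}^2$. The signs are those of
the $\lambda_i$ of Section 4. Each solution has a $\mu\leftrightarrow\tau$
image.}
\end{table}

\section{Textures with a generalized CP symmetry}

\noindent{\bf Shape A}\medskip

\noindent The condition $\im(y^2+z^2)=0$ says that the real and imaginary
parts of the vector $(y,z)$ are orthogonal. Hence
$(y,z)^T=R_\Theta\,(y',iz')^T$, with $y',z'$ real and $R_\Theta$ a rotation by
some angle $\Theta$. Putting $V=1\oplus R_\Theta\,\diag(1,i)$, we find
\be\label{N}
-m_\nu=VNV^T,\qquad
N=\begin{pmatrix}x^2+y'^2-z'^2&by'&bz'\\by'&b^2&0\\bz'&0&-b^2\end{pmatrix}.
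\ee
Write $N=O\,\diag(\lambda_i)\,O^T$ with $O$ real orthogonal and
$\lambda_i=\pm m_i$. The elements of $U$ and $VO$ have the same moduli, so that
\be
P_{\alpha i}=O_{1i}^2,\qquad
D_i\equiv P_{\beta i}-P_{\gamma i}=\cos2\Theta\,(O_{2i}^2-O_{3i}^2).
\ee
With $\Pi=\diag(0,1,1)$ one has $\Pi N\Pi=b^2\diag(0,1,-1)$. The diagonal
elements of this equation in the eigenbasis of $N$ are
\be\label{diag}
b^2(O_{2i}^2-O_{3i}^2)=\lambda_i(1-2P_{\alpha i})+P_{\alpha i}\sum_j\lambda_jP_{\alpha j}.
\ee
Summing over $i$ gives the first sum rule,
\be\label{cp1}
\sum_i\lambda_i\,(1-P_{\alpha i})=0 .
\ee
By (\ref{cp1}), the right side of (\ref{diag}) equals $-F_i$, where
\be
F_i=\lambda_jP_{\alpha l}+\lambda_lP_{\alpha j},\qquad\{i,j,l\}=\{1,2,3\}.
\ee
Thus $D$ is a multiple of $F$. The components of each vector add up to zero,
so this amounts to one more sum rule,
\be\label{cp2}
D_2F_3=D_3F_2 .
\ee

Conversely, let $U$ have no zero and let (\ref{cp1}) and (\ref{cp2}) hold.
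Choose a real orthogonal $O$ with $O_{1i}=\sqrt{P_{\alpha i}}$ for which the
lower $2\times2$ block of $N=O\,\diag(\lambda_i)\,O^T$ is diagonal. This block
is traceless by (\ref{cp1}) and nonzero because $\det N\neq0$. So we may write
it as $\diag(b^2,-b^2)$. After the columns of $U$ are rephased, row $\alpha$
of $U$ is $O_{1i}$. Row $\beta$ is then $d_2O_{2i}+d_3O_{3i}$ with
$|d_2|^2+|d_3|^2=1$, and
\be
D_i=(|d_2|^2-|d_3|^2)(O_{2i}^2-O_{3i}^2)+4\,\re(d_2d_3^*)\,O_{2i}O_{3i}.
\ee
The vectors with components $O_{2i}^2-O_{3i}^2$ and $O_{2i}O_{3i}$ are
linearly independent. Otherwise the plane vectors $(O_{2i},O_{3i})$ would be
pairwise parallel or perpendicular, whereas their cross and scalar products
are $\pm O_{1l}$ and $-O_{1i}O_{1j}$, which are nonzero. Hence (\ref{cp2})
forces $\re(d_2d_3^*)=0$, and $U$ has the moduli of $VO$ for some $\Theta$.
The matrix $VNV^T$ has the form (\ref{N}) with a real nonzero $x^2$, which is
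made positive if necessary by rephasing flavor $\alpha$. Finally $yz\ne0$,
since no flavor decouples. A CP symmetric texture with the given masses and
$P_{\alpha i}$, $P_{\beta i}$, $P_{\gamma i}$ therefore exists.

\medskip\noindent{\bf Shape B}\medskip

\noindent The map $Y\to Y^{-T}$ inverts $m_\nu$ and leaves the moduli of $U$
unchanged. So (\ref{cp1}) and (\ref{cp2}) are again necessary and sufficient,
now with $\lambda_i=\pm1/m_i$. For $\alpha=e$, the mass relation (\ref{cp1})
in shapes A and B is the one found with $\mu\tau$ reflection in \cite{NS} and
\cite{NSS} respectively, and $V$ is that of the generalized reflection of
\cite{CDGV}.

\medskip\noindent{\bf Shape C}\medskip

\noindent Rotate the $\alpha\beta$ plane to the basis $(b,-a,0)^T/c$,
$(a,b,0)^T/c$. The rows of $Y_C$ become
\be
(by/c,\,0,\,0),\qquad(ay/c,\,c,\,0),\qquad(z,\,0,\,c),
\ee
which is a CP symmetric texture of shape B. The second basis vector is
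parallel to $m_\nu e_\beta$. The sum rules of shape B therefore hold after the
replacements
\be\label{Q}
P_{\beta i}\to Q_i=\frac{m_i^2P_{\beta i}}{\sum_jm_j^2P_{\beta j}},\qquad
P_{\alpha i}\to p_i=1-Q_i-P_{\gamma i}.
\ee

Conversely, suppose that these sum rules hold, that $U$ has no zero, that all
$p_i>0$, and that the three numbers $m_i|U_{\beta i}U_{\gamma i}|$ obey the
triangle inequalities. Majorana phases can then be chosen to make
$m_\nu e_\beta$ orthogonal to $e_\gamma$. So $(p_i,Q_i,P_{\gamma i})$ are the
squared moduli of a unitary matrix, and a CP symmetric $Y_B$ with these moduli
exists. Rephase its first row so that $x/y$ is positive, and rotate the first
two rows to annul the $(2,1)$ entry. The result has shape C, with the same
$m_i$, $Q_i$ and $P_{\gamma i}$, and hence the same $P_{\beta i}$.

\medskip\noindent{\bf Comparison with data}\medskip

\noindent We take a normal ordering and impose (\ref{box}). Shapes A and C
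with $\alpha=e$ are excluded by (\ref{mutau}). Shape B with $\alpha\ne e$ and
shape C with $\gamma=e$ are excluded in the Appendix. What remains is shape A
with $\alpha=\mu,\tau$ (four textures), shape B with $\alpha=e$ (two) and
shape C with $\beta=e$ (four). The last three rows of Table 2, together with
their $\mu\leftrightarrow\tau$ images, realize all of these. They have
$\sin\delta\ne0$, so their symmetry is not ordinary CP. Thus {\it exactly ten
textures admit a generalized CP symmetry}.

\section{Leptogenesis and radiatively induced deviations}

We return to the four textures (\ref{four}) and take $M_1\ll M_2$. Let
$\epsilon^\ell$ be the excess of leptons over antileptons of flavor $\ell$ per
$N_1$ decay. With Standard Model fields and $v=174$ GeV it is
\cite{CRV,DNN}
\be
\epsilon^\ell=-\frac{3M_1}{16\pi v^2H_{11}}\sum_{j=2,3}\im(Y^*_{\ell1}Y_{\ell j}H_{1j}).
\ee
Insert (\ref{recon}) and put $\psi=\arg\zeta^2$. This gives $\epsilon^e=0$,
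$\epsilon^\alpha=P_{\gamma3}\,\epsilon$ and
$\epsilon^\gamma=(1-P_{\gamma3})\,\epsilon$, where
\be
\epsilon=\frac{3M_1}{16\pi v^2}\,\frac{m_3P_{\alpha3}\sin\psi}{c_{13}^2(1-P_{\gamma3})}.
\ee
The phase $\psi$ is fixed by low energy data. We have
$(m_\nu m_\nu^\dagger)_{e\gamma}=ab\,(yz)^*$ and $m_1m_2m_3=|ybc|^2$. Multiply
the imaginary part of the first relation by $u_eu_\gamma$. The two relations
then read
\be
\pm J\Delta m^2_{21}=\frac{|\zeta|^2m_3P_{\alpha3}s_{13}^2P_{\gamma3}\sin\psi}{c_{13}^2(1-P_{\gamma3})},
\qquad
m_1m_2=\frac{|\zeta|^2m_3s_{13}^2P_{\gamma3}}{c_{13}^2(1-P_{\gamma3})}.
\ee
Here $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$, and the upper sign
refers to $\gamma=\mu$. Therefore
\be
\epsilon=\pm\frac{3M_1}{16\pi v^2}\,
\frac{m_3\,\Delta m^2_{21}\,J}{m_1m_2\,c_{13}^2(1-P_{\gamma3})}.
\ee
The two nonzero flavor asymmetries have the same sign. Suppose that $N_1$
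decays dominate and that the efficiency factors are positive, as they are for
strong washout. A baryon excess then needs $\epsilon<0$. This selects
$\sin\delta<0$ for $Y^{(\mu)}$ and $\sin\delta>0$ for $Y^{(\tau)}$. We do not
compute the magnitude of the baryon asymmetry.

The sum rules hold at the scale where the symmetry is imposed, and we have so
far neglected running. Below the heavy neutrino masses, one loop running in
the minimal supersymmetric model multiplies $m_\nu$ on both sides by
$\diag(1,1,1-\Delta_\tau)$, up to a common factor \cite{AGR}. Here
$\Delta_\tau\simeq1.4\times10^{-5}(1+\tan^2\beta)$ between $10^{12}$ and
$10^3$ GeV, with $\tan\beta$ the ratio of the Higgs vacuum expectation values.
The common factor drops out of the sum rules, which are homogeneous. The rest
amounts to rescaling the $\tau$ row of $Y$. The zeros and the reality of $y/z$
are preserved, and so is the identity $m_{\nu_e}^2/m_{ee}=a^2+b^2$. Both
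$a^2+b^2$ and the largest singular value $m_3$ change by factors between
$(1-\Delta_\tau)^2$ and $1$. At low energies the second relation in
(\ref{mee}) therefore becomes
\be
(1-\Delta_\tau)^2\le\frac{m_3\,m_{ee}}{m_{\nu_e}^2}\le(1-\Delta_\tau)^{-2}.
\ee
For $\tan\beta=10$ the deviation is below $0.3\%$.

\section{Concluding summary}

We have found all unitary and CP symmetries of the seventy two four zero
Yukawa textures. Anything beyond ordinary CP requires degenerate heavy
neutrinos. With one degenerate pair, the symmetric textures are those of Table
1. The families that contain the $\mu\tau$ symmetric textures of \cite{AGR}
always have a zero in $U$. The other four families are described by the sum
rules (\ref{rules}), (\ref{cp1}) and (\ref{cp2}).

For a normal ordering, only the four textures of (\ref{four}) can have an
exact unitary symmetry, and ten textures can have a generalized CP symmetry.
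The four predict $\cos\delta$ through (\ref{m1})--(\ref{cosd}), a mass sum
between $61$ and $73$ meV, and $m_{ee}$ between $1.6$ and $3.1$ meV. A joint
measurement of $\theta_{23}$ and $\delta$ will test them. Cosmology already
bears on them too, since their central values of $\Sigma$ lie slightly above
the limit of $64$ meV obtained within $\Lambda$CDM \cite{desi}. That limit
weakens if dark energy evolves.

As in \cite{AGR}, the zeros have been assumed and not derived. We have not
enumerated the viable CP symmetric textures for an inverted ordering, nor
compared the fully degenerate heavy spectrum with data.

\appendix
\section{Bounds on measurable quantities}

\noindent{\bf Mixing elements and masses}\medskip

\noindent The bounds on $P_{ei}$ and $P_{\ell3}$ in (\ref{P}) are immediate.
The modulus $|U_{\mu1}|$ lies between $s_{12}c_{23}\mp c_{12}s_{23}s_{13}$, and
$|U_{\mu2}|$ between $c_{12}c_{23}\mp s_{12}s_{23}s_{13}$. By (\ref{box}),
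\be
\begin{aligned}
0.3388&\le s_{12}c_{23}\le0.4379,& c_{12}s_{23}s_{13}&\le0.1031,\\
0.526&\le c_{12}c_{23}\le0.652,& s_{12}s_{23}s_{13}&\le0.070 .
\end{aligned}
\ee
These give the rest of (\ref{P}). The $\tau$ row follows by symmetry. For a
normal ordering $\Sigma\le120$ meV implies $m_1<31$ meV, so that
$m_2^2/m_3^2<(961+77)/(961+2450)<0.56^2$. In the next two arguments we write
\be
r_2=m_1/m_2<1,\qquad r_3=m_1/m_3,\qquad \rho=r_3/r_2<0.56 ,
\ee
and normalize the $\lambda_i$ to $(1,\pm r_2,\pm r_3)$.

\medskip\noindent{\bf Exclusion of CP symmetric shape B with $\alpha\ne e$}\medskip

\noindent Put $P_i=P_{\alpha i}$. If $\lambda_2>0$, (\ref{cp1}) needs
$r_3(1-P_3)>1-P_1$, which contradicts (\ref{P}). So $F_3=P_2-r_2P_1$, while
$F_2\ge P_3-0.56\,r_2P_1$. It follows that
\be
F_2-0.72F_3\ge P_3-0.72P_2>0,\qquad
F_2+0.72F_3\ge P_3+0.72P_2-1.28P_1>0 .
\ee
Thus $F_2>0.72|F_3|$. But one of $\beta,\gamma$ is $e$, so $|D_2|\le0.26$ and
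$|D_3|\ge0.365$. Then $|D_2|<0.72|D_3|$, in conflict with (\ref{cp2}).

\medskip\noindent{\bf Exclusion of CP symmetric shape C with $\gamma=e$}\medskip

\noindent Put $E_i=P_{ei}$, $W_i=Q_i+E_i=1-p_i\le1$ and $q=Q_1+Q_2$. From
(\ref{Q}) and (\ref{P}),
\be\label{q}
0.72\,r_3^2\le\frac q{1-q}\le\frac{0.61}{0.39}\,\rho^2 ,
\ee
so that $q<0.33$. Then $W_1\ge0.65$ exceeds both $r_2W_2$ and $r_3W_3$, and
the first sum rule must read $W_1=r_2W_2+r_3W_3$. This gives
$r_3\ge W_1-W_2\ge0.33-q$. If $q\le0.052$, we would have $r_3\ge0.278$, which
violates (\ref{q}). Hence $q>0.052$.

Now $\lambda=(1,-r_2,-r_3)$, and $D_1F_2=D_2F_1$ becomes
\be
r_3\,[\,p_1(E_1-Q_1)-p_2(E_2-Q_2)\,]=p_3\,[\,(E_1-Q_1)+r_2(E_2-Q_2)\,].
\ee
Since $p_i(E_i-Q_i)=E_i(1-E_i)-Q_i(1-Q_i)$, the left bracket equals
$(E_1-E_2)E_3+(Q_2-Q_1)Q_3$. This is at most $0.011+q(1-q)$. On the right,
$p_3=q-E_3>0$ and $E_1>Q_1$, so the right side is at least
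\be
r_2\,(q-E_3)(1-E_3-q)\ge r_2\,[\,q(1-q)-0.025\,].
\ee
Therefore
\be
q(1-q)(1-\rho)\le0.025+0.011\rho .
\ee
If $q\ge0.08$, the left side exceeds $0.032$ and the right side is below
$0.0312$. If $q<0.08$, (\ref{q}) gives $r_3^2<0.121$, and
$\rho^2\le r_3^2+77/2450$ gives $\rho<0.4$. The left side then exceeds
$0.0295$ and the right side is below $0.0294$. Both cases are contradictory.

\medskip\noindent{\bf Existence of the solutions in Table 2}\medskip

\noindent The first three rows follow directly from
(\ref{m1})--(\ref{cosd}). Each of the others is a root of one continuous
equation in one unknown.

In the inverted rows, (\ref{rules}) expresses
$\Delta m^2_{21}/|\Delta m^2_{32}|$ through $P_{\mu1}$. This ratio crosses its
input value for $P_{\mu1}\in(0.135,0.140)$ if $k=2$, and for
$P_{\mu1}\in(0.157,0.160)$ if $k=1$.

For shape B, the left side of (\ref{cp1}) changes sign between $m_1=3.3$ and
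$3.4$ meV, and (\ref{cp2}) is then linear in $\cos\delta$.

For shapes A and C, (\ref{cp1}) is linear in $\cos\delta$. After this is
eliminated, $F_2/F_3-D_2/D_3$ changes sign between $m_1=18.49$ and $18.50$ meV
for A, and between $5.3$ and $5.4$ meV for C. At the last root
$p_i\simeq(0.58,0.39,0.03)$ and
$m_i|U_{ei}U_{\tau i}|\simeq(2.17,3.13,5.01)$ meV. The conditions stated after
(\ref{Q}) are therefore met.

\begin{thebibliography}{99}
\bibitem{BERR} G.~C.~Branco, D.~Emmanuel-Costa, M.~N.~Rebelo and P.~Roy,
arXiv:0712.0774.
\bibitem{CRR} S.~Choubey, W.~Rodejohann and P.~Roy, arXiv:0807.4289.
\bibitem{LMW} J.~Liao, D.~Marfatia and K.~Whisnant, Phys.\ Rev.\ D {\bf 87}
(2013) 073013, arXiv:1302.2372.
\bibitem{AGR} B.~Adhikary, A.~Ghosal and P.~Roy, JHEP {\bf 10} (2009) 040,
arXiv:0908.2686.
\bibitem{AGR2} B.~Adhikary, A.~Ghosal and P.~Roy, arXiv:1210.5328;
B.~Adhikary and P.~Roy, arXiv:1211.0371.
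\bibitem{ACG} B.~Adhikary, M.~Chakraborty and A.~Ghosal, arXiv:1205.1355.
\bibitem{refl} P.~F.~Harrison and W.~G.~Scott, Phys.\ Lett.\ B {\bf 547}
(2002) 219; W.~Grimus and L.~Lavoura, Phys.\ Lett.\ B {\bf 579} (2004) 113.
\bibitem{CDGV} P.~Chen, G.-J.~Ding, F.~Gonzalez-Canales and J.~W.~F.~Valle,
Phys.\ Lett.\ B {\bf 753} (2016) 644, arXiv:1512.01551.
\bibitem{NS} C.~C.~Nishi and B.~L.~S\'anchez-Vega, arXiv:1611.08282.
\bibitem{NSS} C.~C.~Nishi, B.~L.~S\'anchez-Vega and G.~Souza Silva,
arXiv:1806.07412.
\bibitem{Zhao} Z.-h.~Zhao, {\it Combinations of the $\mu$-$\tau$ reflection
symmetry and texture zeros in the Dirac neutrino mass matrix of the seesaw
model}; see also arXiv:2111.12639.
\bibitem{KG} S.~Kumar and R.~R.~Gautam, arXiv:2312.07150.
\bibitem{CDK} P.~Chen, G.-J.~Ding and S.~F.~King, JHEP {\bf 03} (2016) 206,
arXiv:1602.03873.
\bibitem{BFJ} D.~M.~Barreiros, R.~G.~Felipe and F.~R.~Joaquim, JHEP {\bf 01}
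(2019) 223, arXiv:1810.05454.
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390, Table 2.
\bibitem{planck} N.~Aghanim et al.\ (Planck Collaboration), arXiv:1807.06209.
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, hep-ph/9605319.
\bibitem{DNN} S.~Davidson, E.~Nardi and Y.~Nir, arXiv:0802.2962.
\bibitem{desi} M.~Abdul Karim et al.\ (DESI Collaboration), arXiv:2503.14738.
\end{thebibliography}

\end{document}
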